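\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Rational generating functions and step-polynomials
from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verdoolaege and Woods proved that rational generating functions and
piecewise step-polynomials can be converted into one another in
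polynomial time, once the degree and the number of variables are fixed.
We give a short, self-contained proof. One identity among indicator
functions of half-spaces takes the place of parametric vertices, Brion's
theorem, triangulation and polar duality, and the two conversions become
special cases of one summation formula. We quote only Minkowski's theorem,
lattice basis reduction and linear programming. We also correct the stated
bound on the number of denominator factors, and show that the corrected
bound is sharp.
\end{abstract}

\section{Introduction}

A counting function $c:\Z^n\to\Q$ can be described by a formula for its
values, or by a formula for the series
\[
f(x)=\sum_{s\in\Z^n}c(s)x^s,\qquad x^s=x_1^{s_1}\cdots x_n^{s_n}.
\]

\begin{example}\label{ex:first}
Let $a\ge2$ be an integer, and let $c(s)$ count the pairs of nonnegative
integers with $t_1+at_2\le s$. Then $c(s)=0$ for $s<0$, and
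\[
f(x)=\frac1{(1-x)^2(1-x^a)},\qquad
c(s)=\left(\floor{\frac sa}+1\right)
     \left(s+1-\frac a2\floor{\frac sa}\right)\quad(s\ge0).
\]
Each formula takes only $O(\log a)$ bits to write down.\hfill$\Box$
\end{example}

The two kinds of formula are made precise as in \cite{VW08}. Throughout,
numbers are written in binary, polyhedra are given by rational
inequalities, and convergence means absolute convergence.

\begin{definition}
A \emph{rational generating function} is a finite sum
\begin{equation}\label{eq:gf}
f(x)=\sum_i\alpha_i
\frac{x^{p_i}}{(1-x^{b_{i1}})\cdots(1-x^{b_{ik_i}})},
\end{equation}
with $\alpha_i\in\Q$, $p_i\in\Z^n$ and $b_{ij}\in\Z^n\setminus\{0\}$.
\end{definition}

\begin{definition}
A \emph{step-polynomial} of degree at most $k$ is a rational linear
combination of products $\floor{\beta_1(s)}\cdots\floor{\beta_r(s)}$,
where $r\le k$ and the $\beta_j$ are rational affine functions. A
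\emph{piecewise step-polynomial} of degree at most $k$ consists of finitely
many polyhedra whose relative interiors partition $\Q^n$, with one such
step-polynomial for each. It gives the values of the function at the
integer points of that relative interior.
\end{definition}

A rational function has several Laurent expansions, so the first
conversion needs a vector $l$ to select one. Here is the theorem of
Verdoolaege and Woods \cite{VW08}.

\begin{theorem}\label{thm:main}
For fixed $n$ and $k$, both of the following can be done in polynomial
time.
\begin{enumerate}
\item From $f$ as in \eqref{eq:gf} with all $k_i\le k$, and a vector
$l\in\Z^n$ orthogonal to none of the $b_{ij}$, compute a piecewise
step-polynomial $c$ of degree at most $k$ such that $\sum_sc(s)x^s$
converges to $f$ near $(e^{l_1},\dots,e^{l_n})$.
\item From a piecewise step-polynomial $c$ of degree at most $k$ whose
series $\sum_sc(s)x^s$ converges on a nonempty open subset of $\C^n$,
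compute the sum of the series in the form \eqref{eq:gf}, with all
$k_i\le n+k$.
\end{enumerate}
\end{theorem}

The last bound is printed in \cite{VW08} as $k_i\le k$. This is a slip.
The argument there uses a polyhedron in dimension $n+k$ and also yields
$n+k$, and no smaller bound is true.

\begin{example}
Let $c(s)=\binom{s_1+k}{k}$ on $\Z_{\ge0}^n$ and $c(s)=0$ elsewhere. This
has degree $k$, and
\[
f(x)=\frac1{(1-x_1)^{k+1}(1-x_2)\cdots(1-x_n)}.
\]
On a generic line through $(1,\dots,1)$, the function $f$ has a pole of
order $n+k$ at that point, while each binomial in \eqref{eq:gf} has a
simple zero. So every expression \eqref{eq:gf} for $f$ has some
$k_i\ge n+k$.\hfill$\Box$
\end{example}

The proof in \cite{VW08} quotes the counting algorithms of \cite{BP99}
and \cite{VSB07}. These in turn rest on parametric vertices and their
chambers \cite{LW97,CL98}, Brion's theorem \cite{Bri88}, triangulation of
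cones, polar duality, and Barvinok's signed decomposition \cite{Bar94}.
Later work has changed parts of this chain. K\"oppe and Verdoolaege
\cite{KV08} avoid duality by using half-open cones. Gribanov et al.\
\cite{GMPZ23} obtain a more general representation, again from a chamber
decomposition. Xin and Zhang \cite{XZ26} replace the signed decomposition
by root-of-unity averages and Smith normal forms, after a separate
reduction to simplicial cones.

We assume none of these results. We write a polyhedron as a product of
Heaviside functions,
\[
H(\xi)=\begin{cases}1&\text{if }\xi\ge0,\\0&\text{if }\xi<0,\end{cases}
\]
and rewrite the product using one identity, Lemma~\ref{lem:exchange}.
The vertices and faces of the polyhedron never enter, so it does not
matter whether it is empty, unbounded, degenerate or of lower dimension.
We also postpone all questions of convergence, by means of the following
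notion.

\begin{definition}
For $F:\Z^d\to\Q$, let $\widehat F$ be the formal series $\sum_tF(t)y^t$.
A rational function $R$ \emph{represents} $F$ if $R=A/B$ for Laurent
polynomials $A$ and $B\ne0$ with $B\widehat F=A$.
\end{definition}

Taking common denominators shows that representation respects linear
combinations. If $\widehat F$ converges on a nonempty open set, the
equation $B\widehat F=A$ shows that its sum there is $R$. For $d=0$, both
$R$ and $F$ are numbers and the definition says that they are equal.

\begin{prop}\label{prop:sum}
Fix $n\ge0$ and $d\ge m\ge0$. Let $F_s:\Z^d\to\Q$, for $s\in\Z^n$, be given
as a rational linear combination of products of any number of factors
$H(\ip at+\beta(s))$, with $a\in\Z^d$ and $\beta$ rational affine. Suppose
that each of the sums
\[
G_s(v)=\sum_{w\in\Z^{d-m}}F_s(v,w),\qquad v\in\Z^m,
\]
has finitely many nonzero terms. Then in polynomial time we can compute
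affine functions $\tau_1,\dots,\tau_N$ on $\Q^n$ and, for any one
prescribed choice of their signs, an expression
\begin{equation}\label{eq:mixed}
\sum_i g_i(s)\frac{y^{p_i(s)}}{(1-y^{u_{i1}})\cdots(1-y^{u_{ir_i}})},
\qquad \deg g_i+r_i\le d,
\end{equation}
that represents $G_s$ whenever $\tau_1(s),\dots,\tau_N(s)$ have those
signs. Here $u_{ij}\in\Z^m\setminus\{0\}$, the $g_i$ are step-polynomials,
and the coordinates of the $p_i$ are integer-valued step-polynomials of
degree at most one.
\end{prop}

When $m=0$, the expression \eqref{eq:mixed} is a step-polynomial. When
there is no parameter, it is a rational generating function. These two
cases give the two halves of Theorem~\ref{thm:main}. We prove the
proposition in Section~\ref{sec:sums} and deduce the theorem in
Section~\ref{sec:convert}. Only two standard facts are quoted.

\begin{itemize}
\item[(F1)] For fixed $d$, given a basis of a lattice $\Lambda\subset\Q^d$
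of covolume $V$, one can find in polynomial time a nonzero
$\lambda\in\Lambda$ with $\|\lambda\|_\infty\le V^{1/d}$. (A shortest
nonzero vector in this norm will do, by Minkowski's theorem. The algorithm
of \cite{LLL82} gives a basis whose Euclidean lengths have product at most
$2^{d(d-1)/4}V$. By Cramer's rule the coordinates of a shortest vector in
that basis are at most $\sqrt d\,2^{d(d-1)/4}$ in absolute value, so we
may try them all.)
\item[(F2)] Solvability of a system of weak and strict rational linear
inequalities can be decided in polynomial time \cite{Sch86}.
\end{itemize}

The ingredients of the proof have earlier sources. The identity is a form
of the circuit relations of Varchenko and Gelfand \cite{VG87}. The fact
that intersections of at most $d$ half-spaces suffice to express a
polyhedron is found in \cite{VG87,Ede95}, and Berline and Vergne
\cite{BV11} study parametric polytopes through polynomials in Heaviside
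functions. Descent by short vectors is Barvinok's idea \cite{Bar94}; we
apply it to normals as in \cite{BP99}, with basis reduction as in
\cite{DK97}. Discarding sets that contain lines goes back to
\cite{Law91,PK92}. Specialization by constant terms comes from
\cite{Bar94,BW03,DHTY04}, and a remark in \cite{VW08} proposes doing it
one variable at a time. The reductions in Section~\ref{sec:convert} are
adapted from \cite{VW08}. Our contribution is to observe that the one
identity carries out the entire decomposition, parameters included, and
that the one inequality in \eqref{eq:mixed} controls both conversions.

\section{Computing Sums over Parametric Polyhedra}\label{sec:sums}

This section proves Proposition~\ref{prop:sum} in two stages, each
illustrated on Example~\ref{ex:first}.
\begin{itemize}
\item We find a rational function representing $F_s$
(Lemma~\ref{lem:decomp}).
\item We sum out the last variable, and repeat (Lemma~\ref{lem:special}).
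\end{itemize}
The first stage rests on the following identity.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\ell_0=\lambda_1\ell_1+\dots+\lambda_r\ell_r$, where all the
quantities are real and some $\lambda_j$ is positive. Put $H_j=H(\ell_j)$.
Let $E_j=H_0$ if $\lambda_j>0$, and $E_j=1-H_0$ otherwise. Then
\begin{equation}\label{eq:exchange}
(H_1-E_1)(H_2-E_2)\cdots(H_r-E_r)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $H_j\ne E_j$ for every $j$. If $\ell_0<0$, this says that
$\ell_j\ge0$ exactly when $\lambda_j>0$, and then
$\sum\lambda_j\ell_j\ge0$. If $\ell_0\ge0$, it says that $\ell_j<0$ exactly
when $\lambda_j>0$, and then $\sum\lambda_j\ell_j<0$. Both are
contradictions.
\end{proof}

From now on $\ell_j=\ip{a_j}{t}+\beta_j(s)$, and we call $a_j\in\Z^d$ the
\emph{normal} of the factor $H_j=H(\ell_j)$. Two kinds of product, viewed
as functions of $t\in\Z^d$, are easy to represent.

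If the normals of a product do not span $\Q^d$, they are orthogonal to some
nonzero $u\in\Z^d$. The product is invariant under translation by $u$, so
$1-y^u$ annihilates its series, and it is represented by $0$. We write
$\equiv$ for equality up to a linear combination of such products.

The \emph{index} of a product $H_1\cdots H_d$ of exactly $d$ factors is
$|\det(a_1,\dots,a_d)|$, taken to be $1$ if $d=0$. If the index is $1$, let
$u_1,\dots,u_d$ be the basis of $\Z^d$ dual to the $a_j$. The product
equals $1$ precisely at the points $\sum\nu_ju_j$ with integers
$\nu_j\ge-\floor{\beta_j(s)}$, so it is represented by
\begin{equation}\label{eq:unimodular}
\prod_{j=1}^d\frac{y^{-\floor{\beta_j(s)}u_j}}{1-y^{u_j}}.
\end{equation}

\begin{example}\label{ex:decomp}
In Example~\ref{ex:first} we have $F_s=H_1H_2H_3$, with $\ell_1=t_1$,
$\ell_2=t_2$ and $\ell_3=s-t_1-at_2$. Apply Lemma~\ref{lem:exchange} to
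$s=\ell_1+a\ell_2+\ell_3$. For $s<0$ it gives $F_s=0$. For $s\ge0$ it gives
$(H_1-1)(H_2-1)(H_3-1)=0$, and so
\[
F_s\equiv H_1H_2+H_1H_3+H_2H_3.
\]
These products have indices $1$, $a$ and $1$. Now apply the lemma to
$\ell_0=(\ell_1+\ell_3)/a=s/a-t_2$. It gives $(H_1-H_0)(H_3-H_0)=0$, so
$H_1H_3\equiv H_0H_1+H_0H_3$, and both new products have index
$1$.\hfill$\Box$
\end{example}

The same two moves work in general.

\begin{lemma}[Decomposition]\label{lem:decomp}
Proposition~\ref{prop:sum} holds when $m=d$.
\end{lemma}

\begin{proof}
By linearity we may take $F_s=H_1\cdots H_M$. By \eqref{eq:unimodular} it
is enough to write $F_s$, up to $\equiv$, as an integer combination of
products of index $1$.

\emph{Reducing the number of factors.} For each set $J\subset\{1,\dots,M\}$
of size $d+1$, compute a relation $\sum_{j\in J}\lambda_ja_j=0$ with some
$\lambda_j>0$. Then $\tau_J=\sum_{j\in J}\lambda_j\ell_j$ depends on $s$
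alone. These are the functions $\tau$ of the proposition. Once the sign of
$\tau_J$ is prescribed, the $E_j$ in \eqref{eq:exchange} are known
constants, $0$ or $1$. Expanding \eqref{eq:exchange} then writes
$\prod_{j\in J}H_j$ as a signed sum of fewer than $2^{d+1}$ of its proper
subproducts.

Start from $1$ and multiply by $H_1,\dots,H_M$ in turn. After each
multiplication, shorten every product of $d+1$ factors in this way and
collect like terms. Each round leaves at most $(M+1)^d$ terms, and
multiplies the sum of the absolute values of the coefficients by at most
$2^{d+1}$. The coefficients therefore have $O(M)$ bits, and the time is
polynomial. At the end, discard the products whose normals do not span.

\emph{Reducing the index.} Consider a remaining product, say
$H_1\cdots H_d$, of index $D\ge2$. The lattice
\[
\Lambda=\{\lambda\in\Q^d:\lambda_1a_1+\dots+\lambda_da_d\in\Z^d\}
\subset\tfrac1D\Z^d
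\]
has covolume $1/D$. By (F1) we find a nonzero $\lambda\in\Lambda$ with all
$|\lambda_j|\le D^{-1/d}$. Replacing $\lambda$ by $-\lambda$ if necessary,
we may assume that some $\lambda_j>0$. Put $\ell_0=\sum\lambda_j\ell_j$,
whose normal is integral, and expand \eqref{eq:exchange}. Since
$H_0^2=H_0$, a term containing two or more of the $E_j$ is a combination
of products of fewer than $d$ factors. Hence, for every $s$,
\[
H_1\cdots H_d\equiv\sum_{j=1}^dE_j\prod_{\substack{1\le i\le d\\i\ne j}}H_i
\equiv\sum_{j:\,\lambda_j\ne0}\sgn(\lambda_j)\,
H_0\prod_{\substack{1\le i\le d\\i\ne j}}H_i.
\]
Here the product in which $H_0$ replaces $H_j$ has index
$|\lambda_j|D\le D^{1-1/d}$, which is why it may be dropped when
$\lambda_j=0$.

Repeat on each new product of index greater than $1$. At depth $h$ the
index is at most $D^{(1-1/d)^h}$, which is less than $2$ once
$h>d\ln\log_2D$. Each step creates at most $d$ products, so we finish with
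at most $d(\log_2D)^{d\ln d}$ of them. Along a branch, each step multiplies
the largest absolute value of a coefficient of the $\ell_j$ by at most $d$,
and their common denominator by at most $D$. So all numbers keep polynomial
size.
\end{proof}

Summing over a coordinate ought to correspond to setting its variable
equal to $1$. Single terms may have poles there, so we take constant terms
of Laurent expansions.

\begin{example}
Let $s\ge0$ and $\mu=\floor{s/a}$. With variables $y,z$ for $t_1,t_2$, the
four products found in Example~\ref{ex:decomp} give
\begin{multline*}
\frac1{(1-y)(1-z)}+\frac{z^\mu}{(1-y)(1-z^{-1})}\\
+\frac{y^{s-a\mu}z^\mu}{(1-y^{-1})(1-y^az^{-1})}
+\frac{y^s}{(1-y^{-1})(1-y^{-a}z)}.
\end{multline*}
Expanding in powers of $z-1$ and keeping the constant terms, we get
\[
0+\frac{\mu+1}{1-y}+\frac{y^{s-a\mu}}{(1-y^{-1})(1-y^a)}
+\frac{y^s}{(1-y^{-1})(1-y^{-a})}.
\]
The second term has lost a binomial and gained a degree. Doing the same at
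$y=1$ gives $(\mu+1)(s+1-a\mu/2)$, as in
Example~\ref{ex:first}.\hfill$\Box$
\end{example}

Call $\deg g_i+r_i$ the \emph{weight} of the $i$th term of
\eqref{eq:mixed}.

\begin{lemma}[Specialization]\label{lem:special}
Let $y=(y_1,\dots,y_m)$, and expand rational functions of $(y,z)$ as
Laurent series in $\varepsilon=z-1$ over the field $\Q(y)$.
\begin{itemize}
\item[(a)] Let $R(y,z)$ represent $F:\Z^m\times\Z\to\Q$, and suppose that
each sum $G(v)=\sum_wF(v,w)$ has finitely many nonzero terms. Then $R$ has
no pole at $\varepsilon=0$, and its constant term represents $G$.
\item[(b)] Fix $d$. The constant term of a term of weight at most $d$ in
$(y,z)$ can be written, in polynomial time, as a sum of terms of weight at
most $d$ in $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The coefficient of each $y^v$ in $\widehat F$ is a Laurent polynomial
in $z$. In an equation between series with this property we may set $z=1$,
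and we may cancel a factor $z-1$. Write $R=A/B$ with $B\widehat F=A$. Then
\[
B(y,1)\,\widehat G=A(y,1).
\]
If $B(y,1)=0$, it follows that $A(y,1)=0$, and we cancel $z-1$ from both
$A$ and $B$. After finitely many cancellations $B(y,1)\ne0$, and the
displayed equation is the claim.

(b) Write the term as $g(s)\,y^{p(s)}z^{q(s)}/\prod_{j=1}^r
(1-y^{u_j}z^{\gamma_j})$. The coefficient of $\varepsilon^h$ in $z^{q(s)}$
is $\binom{q(s)}h$, a step-polynomial of degree at most $h$.

Each factor $1/(1-y^uz^\gamma)$ has an expansion
$\sum_{h\ge0}C_h(y)\varepsilon^{h-1}$ in which $C_h$ has the form
\eqref{eq:gf} with at most $h$ binomials in each denominator. Indeed, if
$u=0$, then $\gamma\ne0$, the pole is simple, and the $C_h$ are rational
numbers. If $u\ne0$, this follows from
\[
\frac1{1-y^uz^\gamma}
=\sum_{i\ge0}\frac{y^{iu}(z^\gamma-1)^i}{(1-y^u)^{i+1}},
\]
because $\varepsilon^i$ divides $(z^\gamma-1)^i$. Writing $C_{j,h}$ for the
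coefficients of the $j$th factor, we find that the constant term is
\[
\sum_{\substack{h_0,\dots,h_r\ge0\\h_0+\dots+h_r=r}}
g(s)\binom{q(s)}{h_0}\,y^{p(s)}\,C_{1,h_1}(y)\cdots C_{r,h_r}(y).
\]
When this is multiplied out, each term has weight at most
$\deg g+h_0+\dots+h_r=\deg g+r\le d$. We have used only the first $d+1$
coefficients of at most $d+1$ series, so the time is polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Represent $F_s$ by Lemma~\ref{lem:decomp}, and then apply
Lemma~\ref{lem:special} to each of the last $d-m$ variables in turn. The
hypothesis on $G_s$ makes all the intermediate sums finite. There are at
most $d$ rounds, each taking polynomial time.
\end{proof}

\section{Converting between Rational Generating Functions and Piecewise
Step-Polynomials}\label{sec:convert}

It remains to write each conversion as a sum of the kind treated in
Proposition~\ref{prop:sum}.

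\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}]
Using $1/(1-x^b)=-x^{-b}/(1-x^{-b})$, arrange that $\ip l{b_{ij}}<0$ for
all $i,j$. All the geometric series then converge near
$(e^{l_1},\dots,e^{l_n})$. Consider one term
$x^p/\prod_{j=1}^d(1-x^{b_j})$, where $d\le k$, and let $L_1,\dots,L_n$ be
the coordinates of $p+\sum_jt_jb_j-s$. The coefficient of $x^s$ in this
term is
\[
\sum_{t\in\Z^d}\ \prod_{j=1}^dH(t_j)\prod_{\nu=1}^nH(L_\nu)H(-L_\nu).
\]
A nonzero summand has $t\ge0$ and $\sum_jt_j|\ip l{b_j}|=\ip l{p-s}$, so
there are finitely many. By Proposition~\ref{prop:sum} with $m=0$, we can
compute this coefficient as a step-polynomial of degree at most $k$, once
the signs of certain affine functions of $s$ are prescribed.

Let $\tau_1,\dots,\tau_N$ list these functions for all the terms of $f$.
Call a nonempty subset of $\Q^n$ a \emph{cell} if it is obtained by
prescribing each of their signs to be $+$, $0$ or $-$. The cells partition
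$\Q^n$, and each is the relative interior of the polyhedron obtained by
making its strict inequalities weak.

There are at most $(2N+1)^n$ cells. This is clear if $N=0$ or $n=0$.
Otherwise, a constant $\tau_N$ splits no earlier cell, and a nonconstant
one splits only cells that meet its zero hyperplane, each into at most
three. By induction we get at most
$(2N-1)^n+2(2N-1)^{n-1}\le(2N+1)^n$ cells. So we can list the cells in
polynomial time, by adding one function at a time and testing the three
signs with (F2). On each cell, add up the step-polynomials of the terms of
$f$, multiplied by their coefficients $\alpha_i$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
The function $c$ is given as a linear combination of functions
\begin{equation}\label{eq:piece}
\chi_Q(s)\floor{\beta_1(s)}\cdots\floor{\beta_r(s)},\qquad r\le k,
\end{equation}
where $\chi_Q$ is the indicator function of the relative interior of a
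polyhedron $Q$. Write the inequalities of $Q$ as $\ell_i(s)\ge0$, with
integer coefficients. Using (F2), put $\delta_i=0$ if $\ell_i$ vanishes on
all of $Q$, and $\delta_i=1$ otherwise. Then
$\chi_Q(s)=\prod_iH(\ell_i(s)-\delta_i)$ for $s\in\Z^n$. Also, for a real
number $\beta$ of either sign,
\[
\floor\beta=\sum_{t\in\Z}\bigl(H(\beta-t)-H(-t)\bigr),
\]
with finitely many nonzero terms. So \eqref{eq:piece} equals
\[
\sum_{t\in\Z^r}\ \prod_iH(\ell_i(s)-\delta_i)
\prod_{j=1}^r\bigl(H(\beta_j(s)-t_j)-H(-t_j)\bigr).
\]
As a function of $(s,t)\in\Z^{n+r}$, the summand is a signed sum of $2^r$
products of Heaviside functions. Their normals become integral when we
scale the arguments by positive integers. Apply
Proposition~\ref{prop:sum} with no parameter, $d=n+r$ and $m=n$. It
represents \eqref{eq:piece} in the form \eqref{eq:gf}, with all
$k_i\le n+k$.

The corresponding linear combination $f$ of these expressions represents
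$c$, whether or not the series of the individual functions
\eqref{eq:piece} converge. The series of $c$ does converge on a nonempty
open set, so its sum is $f$.
\end{proof}

\end{document}
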